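\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\un}{\mathbf 1}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\svect}{\operatorname{svect}}
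\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Rep}[1]{#1\mbox{-}\mathrm{mod}}

\begin{document}

\title[Odd square-free dimension in arbitrary characteristic]{Braided tensor categories of odd square-free dimension in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be an algebraically closed field of any characteristic. We show that a braided fusion category over $\kk$ of odd square-free Frobenius--Perron dimension is tensor equivalent to the category of representations of a finite group scheme. The same is true for a non-semisimple braided finite tensor category of such a dimension, if it has a fiber functor and the index of its subcategory of transparent objects is non-zero in $\kk$. The main tool is a result on antipodes, valid over every field: a prime other than the characteristic which divides the order of $S^2$ divides the dimension of the Hopf algebra. This result also implies that a Hopf algebra of prime dimension $p$ over $\kk$ is a group algebra whenever the characteristic is not $p$.
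\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $\ell\ge 0$. An object $X$ of a braided finite tensor category $\C$ over $\kk$ is \emph{transparent} if its double braiding with every object is the identity. Such objects form a symmetric tensor subcategory $\T\subset\C$. We call the ratio of Frobenius--Perron dimensions
$$\ind\C=\FPdim\C/\FPdim\T$$
the \emph{index} of $\C$. The word dimension, applied to a category, will always refer to $\FPdim$.

When $\ell=0$, a good deal is known about categories of square-free dimension. Natale proved that a quasitriangular Hopf algebra of odd square-free dimension is a group algebra \cite{Na}. Brugui\`eres and Natale combined this with their theory of exact sequences, and showed that a braided fusion category of odd square-free dimension is tensor equivalent to $\rep\Gamma$ for a finite group $\Gamma$ \cite[Theorem 0.1]{BN}. Burciu and Dong have extended the latter result to even dimension and to certain almost square-free dimensions \cite{BD}. Bao, Yu and Zheng have treated braided finite tensor categories of square-free dimension having a fiber functor \cite{BYZ}. Without a braiding, finite tensor categories of dimension $p$ or $pq$, for distinct primes $p$ and $q$, are semisimple \cite{EGNO2,EN}. All these results assume $\ell=0$.

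Our purpose is to remove this assumption from the theorems of \cite{BN} and \cite{Na}. Two new phenomena appear. Firstly, groups must be replaced by group schemes, even for fusion categories, as one sees from $\rep\mu_\ell$. Secondly, a parity argument on which the Hopf algebra case depends is no longer available.

The argument in question goes as follows. If a Hopf algebra $H$ and its dual are unimodular, then $S^4=\id$. If moreover $\dim H$ is odd, then $\Tr(S^2)$ is an odd integer. In characteristic $0$ it is therefore non-zero, and $H$ is semisimple. But an odd integer may vanish in $\kk$. The same difficulty arises for Zhu's theorem \cite{Zh}, according to which a Hopf algebra of prime dimension $p$ is a group algebra if $\ell=0$. Etingof and Gelaki extended that theorem to $\ell>p$ \cite{EG}. Ng and Wu treated the cases $\ell=2$ and $\ell>p/4$, and left open the range $2<\ell<p/4$ \cite{NW}.

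We get around the difficulty by showing that the eigenvalue $-1$ does not occur at all. More generally, we show in Theorem~\ref{antipode} that a prime $p\ne\ell$ which does not divide $\dim H$ does not divide the order of $S^2$. To see this we reduce to a finite field, and let two periodic braids act on large tensor powers of the regular representation of the Drinfeld double. As a first consequence, Zhu's theorem holds for every $\ell\neq p$ (Corollary~\ref{prime}).

Our main result is the following.

\begin{theorem}\label{main}
Let $\C$ be a braided finite tensor category over an algebraically closed field $\kk$ of arbitrary characteristic, such that $\FPdim\C$ is an odd square-free integer $N$. Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\C$ is a fusion category;
\item[(b)] $\C$ admits a fiber functor and $\ind\C\neq0$ in $\kk$.
\end{enumerate}
Then $\C$ is tensor equivalent to $\rep\Gamma$ for a finite group scheme $\Gamma$ of order $N$. If $N\ne0$ in $\kk$, then $\Gamma$ is an ordinary finite group and $\C$ is semisimple.
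\end{theorem}

The index divides $N$, so the condition on it is automatic when $N\neq0$ in $\kk$. In case (b) we prove more precisely that the associated Hopf algebra is cocommutative. The category need not be semisimple when $\ell$ divides $N$. It is natural to expect that the conclusion holds with neither (a) nor (b) assumed. We do not prove this; see Remark~\ref{open}.

Case (a) follows the modularization strategy of \cite{BN}, together with the lifting theorem of \cite{ENO} and a change of braiding. Case (b) starts from Natale's analysis of the minimal quasitriangular Hopf subalgebra \cite{Na}, and rests on Theorem~\ref{antipode}. When $\C$ is not semisimple and $\ell$ divides $N$, and only then, we also use the recent preprint \cite{OA} on finite symmetric tensor categories.

Section~\ref{prelim} collects the known results that we need. The order of the antipode is studied in Section~\ref{braids}. Section~\ref{modul} deals with symmetric categories and modularization in odd dimension, and Section~\ref{minimal} with minimal quasitriangular Hopf algebras. Theorem~\ref{main} is proved in Section~\ref{sqfree}.

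\section{Braided categories and Hopf algebras}\label{prelim}

\subsection{Conventions and notations}
We use the terminology of \cite{BN} and \cite{EGNO}. In particular tensor functors are exact and faithful. Hopf algebras are finite-dimensional, $S$ denotes the antipode, and $\Rep H$ is the category of finite-dimensional left $H$-modules. The double braiding of a braided category is written
$$Q_{X,Y}=c_{Y,X}\,c_{X,Y}.$$
The results recalled in this section hold in every characteristic.

\subsection{Frobenius--Perron dimensions}\label{fp}
A finite tensor category is \emph{integral} if all its objects have integer Frobenius--Perron dimension. A fusion category of odd integer dimension is integral \cite[\S3.5]{EGNO}. If $\C$ is integral, the dimension of a tensor subcategory of $\C$ divides $\FPdim\C$ \cite[Theorem 7.17.6]{EGNO}. If $F:\C\to\D$ is a dominant tensor functor between finite tensor categories, with right adjoint $G$, then
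\begin{equation}\label{index}
\FPdim\C=\FPdim G(\un)\,\FPdim\D,
\end{equation}
and $\D$ is integral whenever $\C$ is \cite[\S6.2]{EGNO}.

\subsection{Non-degenerate categories}\label{nondeg}
A braided finite tensor category $\C$ is \emph{non-degenerate} if its transparent objects are direct sums of copies of $\un$. In that case its Drinfeld center is equivalent to $\C\boxtimes\C^{\mathrm{rev}}$ \cite[Theorem 1.1]{Sh}, and consequently $\C$ is unimodular \cite[Proposition 8.10.10]{EGNO}.

\subsection{Hopf algebras}\label{hopf}
Let $H$ be a Hopf algebra over a field. The dimensions of Hopf subalgebras and quotient Hopf algebras of $H$, and the orders of grouplike elements, divide $\dim H$ \cite{NZ}. The antipode has finite order, and $S^4=\id$ if $H$ and $H^*$ are unimodular \cite{R1}. Note that $H$ is unimodular if $H^*$ has no non-trivial grouplike element. Lastly, $\Tr(S^2)\neq0$ if and only if $H$ and $H^*$ are semisimple \cite{LR}.

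\begin{lemma}\label{coinv}
Let $\pi:H\to\overline H$ be a surjective morphism of Hopf algebras and let $M\subset H$ be a Hopf subalgebra. Then $\dim M/\dim\pi(M)$ divides $\dim H/\dim\overline H$.
\end{lemma}

\begin{proof}
Consider the right coideal subalgebra
$$B=\{h\in H\mid(\pi\otimes\id)\Delta(h)=1\otimes h\}.$$
It is the space of invariants of $H$ for the action of $\overline H^*$. This module is free by \cite{NZ}, so $\dim B=\dim H/\dim\overline H$. For the same reason $\dim(B\cap M)=\dim M/\dim\pi(M)$. By \cite[Theorem 6.1]{Sk}, relative Hopf modules over a right coideal subalgebra of $H$ are free. In particular $B$ is free over $B\cap M$.
\end{proof}

\subsection{Quasitriangular Hopf algebras}\label{qt}
Let $(H,R)$ be quasitriangular. The element $Q=R_{21}R$ commutes with $\Delta(H)$ and induces the double braiding of $\Rep H$. The Drinfeld element $u\in H$ is invertible and satisfies
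\begin{equation}\label{drinfeld}
S^2(h)=uhu^{-1},\qquad \Delta(u)=(u\otimes u)Q^{-1}=Q^{-1}(u\otimes u),
\end{equation}
see \cite{Dr1}. The map
$$f_R:H^*\to H,\qquad \varphi\mapsto(\varphi\otimes\id)(R),$$
is a morphism of algebras and an anti-morphism of coalgebras. Denote its rank by $r$. By \cite{R2}, the left and the right tensorands of $R$ span two Hopf subalgebras of dimension $r$. The Hopf subalgebra $H_R$ which they generate is a quotient of the Drinfeld double of one of them. Thus
\begin{equation}\label{rank}
R\in H_R\otimes H_R\qquad\text{and}\qquad r\mid\dim H_R\mid r^2 .
\end{equation}

\section{Periodic braids and the order of the antipode}\label{braids}

The argument of this section combines two known ideas. Freeness of the tensor powers of the regular representation was used by Etingof and Gelaki, together with determinants, to bound the exponent of a semisimple and cosemisimple Hopf algebra \cite{EG2}. Rotation operators and their Galois symmetry come from the theory of higher Frobenius--Schur indicators \cite{KSZ,NS}. Here we count eigenvalues rather than take traces or determinants. This produces congruences between integers, whatever the characteristic.

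\subsection{Operators over a finite field}
Let $\Fq$ be a finite field and $p$ a prime not dividing $q$. For an element $g$ of finite order in a group, $g_p$ denotes the $p$-part of $g$. It is a power of $g$, and $(gh)_p=g_ph_p$ if $g$ and $h$ commute.

Let $T$ be an automorphism of a finite-dimensional $\Fq$-vector space $V$. As $T_p$ is semisimple, we have
$$V=V^T\oplus V_T,\qquad\text{where}\quad V^T=\ker(T_p-1),\quad V_T=\operatorname{im}(T_p-1).$$
Both summands are stable under every operator commuting with $T$. The eigenvalues of $T$ on $V_T$, taken in an algebraic closure, have order divisible by $p$.

For $j\geq 1$, let $d_j$ be the order of $q$ in $(\mathbb Z/p^{j+1})^\times$. The power of $p$ dividing $d_j$ tends to infinity with $j$. Indeed $d_j$ tends to infinity, and it divides $(p-1)p^j$.

\begin{lemma}\label{count}
Let $T$ be an automorphism of $V$ and let $n=p^j$. The dimension of every $T$-stable subspace $W\subset V_{T^n}$ is divisible by $d_j$.
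\end{lemma}

\begin{proof}
If $\lambda$ is an eigenvalue of $T$ on $W$, then $p$ divides the order of $\lambda^n$. Hence $p^{j+1}$ divides the order of $\lambda$, and $d_j$ divides $[\Fq(\lambda):\Fq]$. So $d_j$ divides the degree of each irreducible factor of the characteristic polynomial of $T$ on $W$.
\end{proof}

\subsection{The order of the double braiding}

\begin{proposition}\label{monodromy}
Let $(H,R)$ be a quasitriangular Hopf algebra of dimension $N$ over $\Fq$, and let $p$ be a prime not dividing $qN$. Then the orders of $Q=R_{21}R$ and of the Drinfeld element $u$ are prime to $p$.
\end{proposition}

\begin{proof}
View $H$ as the regular module, and set $m=\dim(H\otimes H)_Q$. We first show that $m=0$.

Let $n=p^j$ with $j\ge1$. The braid group on $n+1$ strands, with generators $\sigma_1,\dots,\sigma_n$, acts on $V=H\otimes H^{\otimes n}$. Consider the operators
$$\alpha=\sigma_1^2\sigma_2\cdots\sigma_n,\qquad\beta=\sigma_2\cdots\sigma_n,\qquad A=\alpha^n,\qquad B=\beta^n .$$
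By the standard formulas for the roots of a full twist, $A$ is the full twist on all $n+1$ strands, and $B$ is the full twist on the last $n$ strands. Therefore
$$M:=AB^{-1}=\sigma_1\cdots\sigma_n\,\sigma_n\cdots\sigma_1=Q_{H,H^{\otimes n}} .$$
The full twist is central in the braid group, so $A$, $B$, $M$ and $\beta$ commute with each other.

Decompose $V_M$ and $V_A$ along $V=V^B\oplus V_B$. On $V^B$ we have $M_p=A_p$, so that $V_M\cap V^B=V_A\cap V^B$. It follows that
\begin{equation}\label{three}
\dim V_M=\dim V_A-\dim(V_A\cap V_B)+\dim(V_M\cap V_B).
\end{equation}
The space $V_A=V_{\alpha^n}$ is stable under $\alpha$. The two intersections in \eqref{three} are $\beta$-stable subspaces of $V_B=V_{\beta^n}$. By Lemma~\ref{count}, $d_j$ divides each term on the right. Hence $d_j$ divides $\dim V_M$.

On the other hand, $H^{\otimes n}$ is a free $H$-module of rank $N^{n-1}$. By naturality of the braiding, $M$ is conjugate to the direct sum of $N^{n-1}$ copies of $Q_{H,H}$. Thus $\dim V_M=N^{n-1}m$. Since $p\nmid N$, the power of $p$ dividing $d_j$ also divides $m$. This holds for every $j$, so $m=0$. As the regular module is faithful, $Q_p=1$.

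Now take $p$-parts in the second formula of \eqref{drinfeld}, whose two factors commute. We get $\Delta(u_p)=u_p\otimes u_p$. The order of the grouplike element $u_p$ is a power of $p$ and divides $N$. Hence $u_p=1$.
\end{proof}

\begin{theorem}\label{antipode}
Let $H$ be a finite-dimensional Hopf algebra over a field, and let $p$ be a prime different from the characteristic. If $p$ does not divide $\dim H$, then $p$ does not divide the order of $S^2$.
\end{theorem}

\begin{proof}
Let $t$ be the order of $S^2$, and choose a basis of $H$. For each $0<i<t$ choose a non-zero matrix entry $a_i$ of $S^{2i}-\id$. Let $\Lambda$ be the subring of the ground field generated by the structure constants of $H$, including those of $S$, and by the inverses of $p$ and of the $a_i$.

The ring $\Lambda$ is finitely generated, so its quotient by a maximal ideal is a finite field $\Fq$, and $p\nmid q$. Reducing the structure constants, we obtain a Hopf algebra $H_0$ over $\Fq$ of the same dimension as $H$, in which $S^2$ still has order $t$.

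The Drinfeld double $D(H_0)$ has dimension $(\dim H)^2$. By Proposition~\ref{monodromy} and \eqref{drinfeld}, the square of its antipode has order prime to $p$. Since $H_0$ is a Hopf subalgebra of $D(H_0)$, we conclude that $p\nmid t$.
\end{proof}

\subsection{Hopf algebras of odd dimension}

\begin{corollary}\label{ss}
Let $H$ be a Hopf algebra of odd dimension over $\kk$ such that $H$ and $H^*$ are unimodular. Then $S^2=\id$ if $\ell\ne2$, and $\Tr(S^2)=\dim H$ in all cases. In particular, if $\dim H\ne0$ in $\kk$, then $H$ and $H^*$ are semisimple.
\end{corollary}

\begin{proof}
We have $S^4=\id$. If $\ell\ne2$, the order of $S^2$ is odd by Theorem~\ref{antipode}, so $S^2=\id$. If $\ell=2$, then $(S^2-\id)^2=0$, and all eigenvalues of $S^2$ are equal to $1$. The last assertion follows from \S\ref{hopf}.
\end{proof}

\begin{corollary}\label{prime}
A Hopf algebra over $\kk$ of prime dimension $p\neq\ell$ is isomorphic to the group algebra $\kk\mathbb Z_p$.
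\end{corollary}

\begin{proof}
Since $p\ne\ell$, the Hopf algebra $\kk\mathbb Z_p$ is self-dual, and it is the only commutative and cocommutative Hopf algebra of dimension $p$. This settles the case $p=2$, and also the case where $H$ or $H^*$ has a non-trivial grouplike element.

In the remaining case $p$ is odd and $H$, $H^*$ are unimodular, hence semisimple by Corollary~\ref{ss}. If $\ell=0$, Zhu's theorem \cite{Zh} applies. If $\ell>0$, then $H$ lifts to a Hopf algebra which is free over the ring of Witt vectors $W(\kk)$ \cite{EG}. The lift is commutative and cocommutative by Zhu's theorem, and so is $H$.
\end{proof}

Together with the case $p=\ell$, treated in \cite{NW}, this shows that a Hopf algebra of prime dimension over any field is commutative and cocommutative.

\section{Modularization in odd dimension}\label{modul}

\subsection{Symmetric categories of odd dimension}
A finite symmetric tensor category is \emph{tannakian} if it has a symmetric fiber functor. It is then equivalent to $\rep\Gamma$, where $\Gamma$ is a finite group scheme whose order is the dimension of the category.

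Every finite symmetric tensor category $\E$ over $\kk$ admits a symmetric tensor functor to one of the following categories:
\begin{enumerate}
\item the category $\svect$ of super vector spaces, if $\ell=0$ \cite{De};
\item the Verlinde category $\Ver_\ell$, if $\ell>0$ and $\E$ is semisimple \cite{Os};
\item a higher Verlinde category $\Ver_{\ell^n}$, if $\ell>0$ and $\E$ is arbitrary \cite{OA}.
\end{enumerate}
By \cite[\S4]{BEO}, a tensor subcategory of $\Ver_{\ell^n}$ other than $\vect$ and $\svect$ is of the form $\Ver_{\ell^m}$ or $\Ver^+_{\ell^m}$, with $m\le n$ and $\ell^m>3$. The dimensions of these two categories are
\begin{equation}\label{verdim}
\frac{\ell^m}{2\sin^2(\pi/\ell^m)}\qquad\text{and}\qquad\frac{\ell^m}{4\sin^2(\pi/\ell^m)} .
\end{equation}

\begin{lemma}\label{tann}
An integral finite symmetric tensor category $\E$ of odd dimension is tannakian.
\end{lemma}

\begin{proof}
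Let $\D$ be the image of a functor as above, that is, the tensor subcategory formed by the subquotients of images of objects of $\E$. By \S\ref{fp}, $\FPdim\D$ is an odd integer. This excludes $\svect$. The numbers \eqref{verdim} are equal to $4$ and $2$ if $\ell^m=4$, and they are irrational for larger prime powers. So $\D=\vect$.
\end{proof}

\subsection{The modularization exact sequence}
The next construction is that of \cite{Br} and \cite{BN}. In positive characteristic the algebra involved need not be separable, and semisimplicity of its modules requires a different justification.

\begin{proposition}\label{modularization}
Let $\C$ be a braided fusion category over $\kk$ of odd integer dimension, and let $\T$ be its subcategory of transparent objects. There is an exact sequence of fusion categories
$$\T\longrightarrow\C\overset{F}{\longrightarrow}\widetilde\C ,$$
where $\widetilde\C$ is a non-degenerate braided fusion category of dimension $\ind\C$, and $F$ is braided.
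\end{proposition}

\begin{proof}
By \S\ref{fp} and Lemma~\ref{tann}, we have $\T\simeq\rep G$ for a finite group scheme $G$. Let $A\in\T$ be the algebra of functions on $G$, with the regular action. It is commutative, $\FPdim A=\FPdim\T$, and $\Hom(\un,A)=\kk$. By the fundamental theorem of Hopf modules, every $A$-module in $\T$ is a direct sum of copies of $A$. Since $\T$ is closed under subobjects, $A$ is a simple algebra in $\C$.

Let $\widetilde\C$ be the category of right $A$-modules in $\C$. By the main theorem of \cite{CST}, a simple algebra in a finite tensor category is exact. This means that $P\otimes M$ is a projective module for every module $M$ and every projective object $P$. Here we may take $P=\un$. So $\widetilde\C$ is semisimple, and each module is a direct summand of a free module.

It now follows from \cite[Section 5]{BN} that $\widetilde\C$ is a fusion category for $\otimes_A$, and that $F:X\mapsto X\otimes A$ is a dominant tensor functor. As $F(A)$ is trivial, $F$ is normal, with kernel $\langle A\rangle=\T$. By \eqref{index}, $\FPdim\widetilde\C=\ind\C$.

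Since $A$ is transparent, the braiding descends to $\widetilde\C$, and $F$ is braided. For $M$ in $\widetilde\C$ and $X$ in $\C$, the isomorphism $M\otimes_AF(X)\simeq M\otimes X$ identifies the double braiding of $M$ and $F(X)$ with $Q_{M,X}$. Hence a transparent object of $\widetilde\C$ is an $A$-module in $\T$, that is, a direct sum of copies of the unit object $A$.
\end{proof}

\subsection{Changing the braiding}
The following lemma uses Drinfeld's formula for unitarizing an $R$-matrix \cite{Dr2}. For equivariantizations in characteristic $0$, the existence of the resulting symmetric braiding was observed in \cite{BD}.

\begin{lemma}\label{rebraid}
Let $F:\C\to\D$ be a braided tensor functor, where $\D$ is a pointed braided fusion category of odd dimension $n$. Then
$$c'_{X,Y}=c_{X,Y}\,Q_{X,Y}^{(n-1)/2}$$
is a symmetric braiding on $\C$.
\end{lemma}

\begin{proof}
The formula defines a natural isomorphism in $\C$ and in $\D$, and $F$ carries one to the other. Since $F$ is faithful, the hexagon axioms and the symmetry may be checked in $\D$.

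On simple objects of $\D$, the double braiding is given by a bicharacter $b$ of the group of invertible objects. This group has order $n$, so $b^n=1$. The product of a braiding by a bicharacter is a braiding. Lastly, $c'_{Y,X}c'_{X,Y}=Q_{X,Y}^{\,n}=\id$.
\end{proof}

\section{Minimal quasitriangular Hopf algebras}\label{minimal}

\begin{definition}
A quasitriangular Hopf algebra $(K,R)$ has \emph{full rank} if $f_R:K^*\to K$ is bijective.
\end{definition}

In that case $K^*$ and $K$ are isomorphic as augmented algebras. In particular, one is unimodular if and only if the other is. Part (1) of the next lemma is an observation of Natale \cite[Section 5]{Na}.

\begin{lemma}\label{full}
\begin{enumerate}
\item If $(H,R)$ is quasitriangular of square-free dimension, then $(H_R,R)$ has full rank.
\item Let $(K,R)$ have full rank and square-free dimension, and let $\pi:K\to L$ be a surjective morphism of Hopf algebras. Then $(L,(\pi\otimes\pi)(R))$ has full rank.
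\end{enumerate}
\end{lemma}

\begin{proof}
Part (1). The integer $\dim H_R$ is square-free, so it is equal to the rank of $R$ by \eqref{rank}.

Part (2). The Hopf subalgebra $M=f_R(\pi^*(L^*))$ of $K$ has the same dimension as $L$. By Lemma~\ref{coinv}, the integer $\dim M/\dim\pi(M)$ divides both $\dim L$ and $\dim K/\dim L$. These numbers are coprime, so $\pi$ is injective on $M$. Hence the map $\pi f_R\pi^*:L^*\to L$, which is the one attached to $(\pi\otimes\pi)(R)$, is bijective.
\end{proof}

\begin{lemma}\label{skew}
Let $(L,R)$ be a triangular Hopf algebra of odd prime dimension $p$. Assume that $L^*$ contains a non-trivial grouplike element, or that $p=\ell$ and $L^*$ contains a non-zero primitive element. Then $(L,R)$ does not have full rank.
\end{lemma}

\begin{proof}
In both cases the subalgebra generated by the given element is a non-trivial Hopf subalgebra, so it is all of $L^*$.

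Let $z\in L^*$ be a non-trivial grouplike element. Then $g=f_R(z)$ is grouplike, and $z(g)=(z\otimes z)(R)$. From $R_{21}R=1$ we get $z(g)^2=1$, and from $z^p=1$ we get $z(g)^p=1$. So $z(g)=1$. As $z$ generates $L^*$, it follows that $g=1$, and $f_R$ is not injective.

Now let $p=\ell$, and let $x\in L^*$ be primitive and non-zero. Then $y=f_R(x)$ is primitive. We have $(x\otimes\varepsilon)(R)=(\varepsilon\otimes x)(R)=0$, and therefore
$$0=(x\otimes x)(R_{21}R)=2\,(x\otimes x)(R)=2\,x(y).$$
Since $\ell$ is odd, $x(y)=0$. Evaluation at $y$ is a derivation $L^*\to\kk$ with respect to the counit, and it vanishes on the generator $x$. So $y=0$, and again $f_R$ is not injective.
\end{proof}

\begin{proposition}\label{factorizable}
Let $(K,R)$ be a quasitriangular Hopf algebra over $\kk$, of full rank and of odd square-free dimension. Then $\Rep K$ is non-degenerate, and $K$ and $K^*$ are unimodular. If moreover $\dim K\ne0$ in $\kk$, then $K$ is semisimple.
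\end{proposition}

\begin{proof}
The transparent $K$-modules are the modules over a quotient Hopf algebra $\overline K$ of $K$. By Lemma~\ref{tann}, $\Rep{\overline K}\simeq\rep G$ for a finite group scheme $G$ of odd square-free order.

Suppose that $G$ is not trivial. Then $G$ has a quotient $\overline G$ of prime order $p$. Indeed, the group of connected components of $G$ has square-free order, so it is solvable. And if $G$ is connected, its order is a power of $\ell$, hence equal to $\ell$.

The subcategory $\rep\overline G$ is the category of modules over a triangular quotient $L$ of $K$, of dimension $p$. By \cite{TO}, either $\overline G\simeq\mu_p$, or $p=\ell$ and $\overline G$ is one of the unipotent group schemes $\mathbb Z_\ell$, $\alpha_\ell$. In the first case $L$ has a non-trivial one-dimensional module, so $L^*$ has a non-trivial grouplike element. In the second case the trivial $L$-module has a non-split self-extension, so $L^*$ has a non-zero primitive element. By Lemma~\ref{skew}, $L$ does not have full rank. This contradicts Lemma~\ref{full}~(2).

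Thus $\Rep K$ is non-degenerate, and $K$ is unimodular by \S\ref{nondeg}. So is $K^*$, because $K$ has full rank. The last assertion results from Corollary~\ref{ss}.
\end{proof}

\begin{remark}\label{indep}
If $\dim K\ne0$ in $\kk$, this proof needs Lemma~\ref{tann} only for a semisimple category, so it does not depend on \cite{OA}. Indeed, a grouplike element of prime order in $\overline K^*$ would give a triangular quotient of $K$ contradicting Lemmas~\ref{full} and~\ref{skew}. So $\overline K$ is unimodular. Its dual is unimodular too, since $\overline K$ has full rank. Hence $\overline K$ is semisimple by Corollary~\ref{ss}.
\end{remark}

\section{Braided tensor categories of odd square-free dimension}\label{sqfree}

\subsection{The non-degenerate case}

\begin{lemma}\label{pointed}
A non-degenerate braided fusion category $\D$ over $\kk$ of odd square-free dimension is pointed.
\end{lemma}

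\begin{proof}
The category $\D$ is integral by \S\ref{fp}. If $\ell=0$, then $(\FPdim X)^2$ divides $\FPdim\D$ for every simple object $X$ \cite[Theorem 2.11]{ENO2}. So all simple objects are invertible.

Let $\ell>0$. The Drinfeld center of $\D$ is $\D\boxtimes\D^{\mathrm{rev}}$, which is semisimple. A fusion category with semisimple center has non-zero global dimension \cite[\S\S2.5--2.6]{DSPS}. Therefore $\D$ lifts, as a braided fusion category, to $W(\kk)$ \cite[Section 9]{ENO}. Extending scalars, we get a braided fusion category $\D_0$ over an algebraically closed field of characteristic $0$, with the same Grothendieck ring as $\D$.

If a simple object of $\D_0$ is transparent, its double braidings are identities over $W(\kk)$, hence also over $\kk$. So $\D_0$ is non-degenerate. By the first paragraph $\D_0$ is pointed, and therefore $\D$ is pointed.
\end{proof}

\subsection{Quasitriangular Hopf algebras}

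\begin{theorem}\label{cocom}
Let $(H,R)$ be a quasitriangular Hopf algebra over $\kk$ of odd square-free dimension. If the index of $\Rep H$ is non-zero in $\kk$, then $H$ is cocommutative.
\end{theorem}

\begin{proof}
Put $K=H_R$ and $n=\dim K$. By Lemma~\ref{full}~(1) and Proposition~\ref{factorizable}, $\Rep K$ is non-degenerate.

Let $\pi:H\to\overline H$ be the quotient whose modules are the transparent $H$-modules, and let $X$ be such a module. The element $Q\in K\otimes K$ acts as the identity on $X\otimes H$. Hence it acts as the identity on $X\otimes K$, and so on $X\otimes Y$ for every $K$-module $Y$. Thus $X$ is transparent as a $K$-module, and $K$ acts on it through the counit. It follows that $\pi(K)=\kk$. By Lemma~\ref{coinv}, $n$ divides $\dim H/\dim\overline H$, which is the index of $\Rep H$. In particular $n\ne0$ in $\kk$.

By Proposition~\ref{factorizable}, $K$ is semisimple, and by Lemma~\ref{pointed}, $\Rep K$ is pointed. So $K$ is the algebra of functions on a group $A$ of order $n$. This group is abelian because $\Rep K$ is braided, and it is cyclic because $n$ is square-free. The element $R\in K\otimes K$ is a bicharacter of the cyclic group $A$. Hence $R_{21}=R$ and $R^n=1$, so that
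$$R=Q^{(n+1)/2}.$$
Since $Q$ commutes with $\Delta(H)$, we obtain $\Delta^{\mathrm{op}}(h)=R\Delta(h)R^{-1}=\Delta(h)$ for all $h\in H$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume (a), and let $F:\C\to\widetilde\C$ be the braided tensor functor of Proposition~\ref{modularization}. The dimension of $\widetilde\C$ divides $N$, so $\widetilde\C$ is pointed by Lemma~\ref{pointed}. By Lemma~\ref{rebraid}, the tensor category $\C$ carries a symmetric braiding. With this braiding $\C$ is tannakian, by the semisimple case of Lemma~\ref{tann}. Hence $\C\simeq\rep\Gamma$ as a tensor category, for a finite group scheme $\Gamma$ of order $N$.

Assume (b). By Tannaka reconstruction, $\C\simeq\Rep H$ as a braided category, for a quasitriangular Hopf algebra $H$ of dimension $N$. By Theorem~\ref{cocom}, $H^*$ is commutative. So $\C\simeq\rep\Gamma$ as a tensor category, with $\Gamma=\operatorname{Spec}H^*$.

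Lastly, a finite group scheme whose order is non-zero in $\kk$ is constant, and its representations are semisimple by Maschke's theorem. \qed

\begin{example}
Let $\ell$ be an odd prime.

(1) The symmetric fusion category $\rep\mu_\ell$ satisfies (a). It is not the category of representations of an ordinary finite group, since it has an invertible object of order $\ell$.

(2) Let $n$ be an odd square-free integer prime to $\ell$, and let $\D$ be a non-degenerate pointed braided category of dimension $n$. The categories $\D\boxtimes\rep\mathbb Z_\ell$ and $\D\boxtimes\rep\alpha_\ell$ have dimension $n\ell$ and index $n$. They satisfy (b) and are not semisimple.
\end{example}

\begin{remark}\label{open}
Theorem~\ref{main} leaves out two situations.

The first is that of a category which is not assumed to be semisimple or to have a fiber functor. In positive characteristic the corresponding problem without a braiding appears to be open even in prime dimension; see \cite[Remark 1.2]{EGNO2}.

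The second is that of a quasitriangular Hopf algebra $H$ such that $\ell$ divides the index of $\Rep H$. This does occur. An example is $\kk[x]/(x^\ell)$, with $\ell$ odd, $x$ primitive and $R=\sum_{i<\ell}x^i\otimes x^i/i!$, and this Hopf algebra is cocommutative. In general Proposition~\ref{factorizable} and Corollary~\ref{ss} show that $H_R$ is factorizable and satisfies $S^2=\id$. We do not know whether $H$ must be cocommutative.
\end{remark}

\end{document}
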